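# A doubling proof of the transportation inequality for bifurcating Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitseki Penda, Escobar-Bach and Guillin proved a transportation inequality $T_p$, $1\le p\le2$, for the law of a bifurcating Markov chain. We derive their theorem from one doubling inequality, which bounds the cost of coupling the first $2m-1$ individuals by the cost for the first $m-1$. The argument has no auxiliary parameter and treats contracting and non-contracting chains together. Applied one generation at a time, it also gives the best possible constant.

## 1. The theorem and what is new

Let $(E,d)$ be a metric space with its Borel $\sigma$-field. We first assume that $E$ is complete and separable; the proof in [2] also relies on a lemma stated for Polish spaces. Other metric spaces are treated in the appendix.

Fix $1\le p\le 2$ and put
$$\alpha=\frac1p-\frac12 .$$
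Every product $E^m$, including $E^2$, carries the metric $(\sum_i d(x_i,y_i)^p)^{1/p}$. We write $W_p\in[0,\infty]$ for the Wasserstein distance of order $p$, and $H(\cdot|\cdot)$ for relative entropy. The notation $\mu\in T_p(C)$ means that
$$W_p(\mu,\rho)\le\sqrt{2C\,H(\rho|\mu)}\qquad\text{for every probability measure }\rho .$$

In the binary tree, individual $1$ is the root and the children of $i$ are $2i$ and $2i+1$. Generations $0,\dots,n$ contain $N=2^{n+1}-1$ individuals. Let $\nu$ be a probability measure on $E$, and let $P$ be a Markov kernel from $E$ to $E^2$. The associated bifurcating Markov chain has, on $E^N$, the law
$$\mathcal P(dx)=\nu(dx_1)\prod_{i=1}^{2^n-1}P(x_i,dx_{2i},dx_{2i+1}).$$

Hypothesis $H_p(C)$ of [2] is that, for some $q>0$ and all $x,y\in E$,

- **(a)** $\nu\in T_p(C)$;
- **(b)** $P(x,\cdot)\in T_p(C)$;
- **(c)** $W_p(P(x,\cdot),P(y,\cdot))\le q\,d(x,y)$.

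**Theorem A** ([2, Theorem 2.2]). *Under (a)–(c), $\mathcal P\in T_p(C_N)$, where*
$$
C_N=\begin{cases}
C\,N^{2/p-1}(1-q)^{-2}, & q<1,\\[2pt]
C\,e^{2-2/p}N^{2/p+1}, & q=1,\\[2pt]
C\,(N+1)\left(\dfrac{e^{q-1}q^{pN}}{q^p-1}\right)^{2/p}, & q>1.
\end{cases}
$$

The arXiv text prints $r^{pN}/(r^p-1)$ in the last line, and its proof shows that $r$ stands for $q$. The corresponding formula in [3] has $e^{p-1}$ in place of $e^{q-1}$. We prove the bound with the exponential factor deleted, which covers both versions.

**Theorem 1.** *Under (a)–(c), for every $q>0$,*
$$\mathcal P\in T_p(CS^2),\qquad S=\sum_{k=0}^n q^{\,n-k}\,2^{k\alpha}.$$
*Moreover $CS^2\le C_N$, so Theorem A follows.*

### Previous proofs

The standard method is Marton's sequential coupling [6], combined with the chain rule for entropy. Djellout, Guillin and Wu [4, Theorem 2.5] used it to prove $T_p$ for contracting sequences. Blower and Bolley [3, Theorem 2.1] obtained explicit constants without contraction. The proof in [2] adapts this calculation to the tree, and it is the simplest previous proof of Theorem A that I know.

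All three papers estimate the $p$th power of the coupling cost. For this they introduce a free parameter through
$$(s+t)^p\le a^{p-1}s^p+b^{p-1}t^p,\qquad 1/a+1/b=1 .$$
The proof in [4], which gives the contracting case, then checks that the cost is finite, absorbs a term, and optimizes over $(a,b)$. To reach all $q$, the proofs in [2, 3] unroll a recurrence, exchange a double sum, and apply Jensen's and Hölder's inequalities to the result. They then choose $b$ differently for $q<1$ and $q\ge1$, and estimate the resulting expressions.

For $p=1$ there are also Laplace-transform proofs. See [4, Section 2.5] for sequences, and Shriver [7] for trees with bounded state space and conditionally independent siblings. Wintenberger [10] proves weak transport inequalities for dependent sequences by gluing couplings of whole trajectories; his constants involve operator norms.

### What is new

We keep Marton's coupling and the chain rule. The entire calculation just described is replaced by the single line (4) below. The idea is to treat the coupling cost as a norm, taken jointly over the randomness and the individuals, and never to expand its $p$th power. No parameter has to be introduced or chosen, and finiteness of the cost needs no separate argument. The three ranges of $q$ appear only when we compare $CS^2$ with $C_N$.

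The norm itself is familiar. It is used for Gibbs measures in [5, Section 11], and a joint Cauchy–Schwarz inequality gives the adapted Pinsker inequality in [1].

As a by-product, Section 3 determines the best constant in Theorem A for every $p$, $q$ and $n$. To my knowledge this is also new. It is not needed for Theorem 1.

### Facts used

Besides the inequalities of Minkowski and Hölder, the proof of Theorem 1 uses two textbook facts about complete separable metric spaces.

1. $W_p$ satisfies the triangle inequality [9, Chapter 6].
2. If two probability measures depend measurably on a parameter, then a coupling attaining their distance $W_p$ can be chosen measurably in that parameter [9, Corollary 5.22].

No result of [2] and no tensorization theorem is used.

## 2. Proof of Theorem 1

Split $x\in E^N$ into $M=2^n$ *families*:
$$x_{[0]}=x_1,\qquad x_{[i]}=(x_{2i},x_{2i+1})\quad(1\le i<M).$$
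Under $\mathcal P$, the law of family $i$ given the earlier families is $\mathcal P_i^x$, where $\mathcal P_0^x=\nu$ and $\mathcal P_i^x=P(x_i,\cdot)$ for $i\ge1$.

Fix a probability measure $\mathcal Q$ on $E^N$. We may assume that $H:=H(\mathcal Q|\mathcal P)$ is finite.

**The chain rule.** Put $f_M=d\mathcal Q/d\mathcal P$ and, going downwards, $f_i=\int f_{i+1}\,\mathcal P_i^x(dx_{[i]})$. Thus $f_i$ is the density of $\mathcal Q$ with respect to $\mathcal P$ on the first $i$ families, and $f_0=1$. Let $g_i=f_{i+1}/f_i$, with $g_i=1$ on the $\mathcal Q$-null set where $f_i\in\{0,\infty\}$. Under $\mathcal Q$, the law of family $i$ given the earlier families is $\mathcal Q_i^x=g_i\mathcal P_i^x$. Integrating $\log f_M=\sum_i\log g_i$ against $\mathcal Q$ gives
$$H=\sum_{i<M}\int H(\mathcal Q_i^y|\mathcal P_i^y)\,\mathcal Q(dy).\tag{1}$$
Termwise integration is allowed because $t\log t\ge-1/e$, so each $\log g_i$ has a $\mathcal Q$-integrable negative part.

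**The coupling.** Construct $X$ and $Y$ one family at a time. Given the earlier families of both, draw $(X_{[i]},Y_{[i]})$ from a measurably chosen optimal coupling of $\mathcal P_i^X$ and $\mathcal Q_i^Y$. Each process follows its own conditional laws, so $X\sim\mathcal P$ and $Y\sim\mathcal Q$. Set $\delta_0=0$ and
$$\delta_j=d(X_j,Y_j)\ \ (1\le j\le N),\qquad w_i=W_p(\mathcal P_i^X,\mathcal Q_i^Y),\qquad h_i=H(\mathcal Q_i^Y|\mathcal P_i^Y).$$
By optimality, for $0\le i<M$,
$$\mathbb E\,(\delta_{2i}^p+\delta_{2i+1}^p)=\mathbb E\,w_i^p.\tag{2}$$
By the triangle inequality and (a)–(c),
$$w_i\le W_p(\mathcal P_i^X,\mathcal P_i^Y)+W_p(\mathcal P_i^Y,\mathcal Q_i^Y)\le q\,\delta_i+\sqrt{2Ch_i}.\tag{3}$$

**The doubling inequality.** For a random sequence $Z$, let
$$\|Z\|_{<m}=\Big(\mathbb E\sum_{0\le i<m}|Z_i|^p\Big)^{1/p}.$$
This is the $L^p$ norm on a measure space of total mass $m$, so it is at most $m^\alpha$ times the $L^2$ norm on that space. By (1), the $L^2$ norm of $(\sqrt{2Ch_i})_{i<m}$ is at most $\sqrt{2CH}$. Hence (2), (3) and Minkowski's inequality give, for $1\le m\le M$,
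$$\boxed{\ \|\delta\|_{<2m}=\|w\|_{<m}\le q\,\|\delta\|_{<m}+m^{\alpha}\sqrt{2CH}.\ }\tag{4}$$
Start from $\|\delta\|_{<1}=0$ and take $m=1,2,4,\dots,2^n$. This yields
$$W_p(\mathcal P,\mathcal Q)\le\|\delta\|_{<2^{n+1}}\le S\sqrt{2CH},$$
that is, $\mathcal P\in T_p(CS^2)$.

**Comparison with $C_N$.** We have $S^2\le N^{2/p-1}G^2$, where the sum $G=1+q+\dots+q^n$ has $n+1\le N$ terms.

- If $q<1$, then $G\le(1-q)^{-1}$.
- If $q=1$, then $G\le N$.
- If $q>1$, Hölder's inequality gives
$$G\le N^{1-1/p}\Big(\sum_{k<N}q^{pk}\Big)^{1/p},\qquad\text{so}\qquad S^2\le N\Big(\frac{q^{pN}}{q^p-1}\Big)^{2/p}.$$

In each case $CS^2\le C_N$. This proves Theorem 1, and with it Theorem A. ∎

## 3. A by-product: the best constant

Let $I_0=\{0\}$ and $I_k=\{2^{k-1},\dots,2^k-1\}$ for $k\ge1$, and put $m_k=|I_k|$. The families indexed by $I_k$ make up generation $k$. Define a matrix $L$ on $\mathbb R^{n+1}$ and its norm $K$ by
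$$(Lt)_k=\sum_{j=0}^k q^{k-j}m_j^{\alpha}\,t_j\quad(0\le k\le n),\qquad K=\max_{|t|_2=1}|Lt|_p .$$

**Theorem 2.** *Under (a)–(c), $\mathcal P\in T_p(CK^2)$. For all $p\in[1,2]$, $q>0$ and $C>0$, there is a chain on $\mathbb R$ satisfying (a)–(c) for which $CK^2$ is the smallest valid constant, for every $n$.*

*Proof.* Take the norm in (3) over $i\in I_k$ instead of $i<m$. Put
$$u_k=\Big(\mathbb E\sum_{i\in I_{k+1}}\delta_i^p\Big)^{1/p},\qquad t_k=\Big(2C\,\mathbb E\sum_{i\in I_k}h_i\Big)^{1/2}.$$
Then $u_{-1}=0$, and the argument for (4) gives
$$u_k\le q\,u_{k-1}+m_k^\alpha t_k\qquad(0\le k\le n).\tag{5}$$
Thus $u\le Lt$ coordinatewise. By (1), $|t|_2^2=2CH$. Therefore
$$W_p(\mathcal P,\mathcal Q)\le|u|_p\le K\sqrt{2CH}.$$

For sharpness, let $\xi_0,\xi_1,\dots$ be independent Gaussian variables with mean $0$ and variance $C$. Set
$$X_1=\xi_0,\qquad X_{2i}=X_{2i+1}=2^{-1/p}(qX_i+\xi_i)\quad(i\ge1).$$
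Here $P(x,\cdot)$ is the image of $\mathcal N(qx,C)$ under the isometric embedding $s\mapsto2^{-1/p}(s,s)$. Talagrand's inequality [8] states that $\mathcal N(a,C)\in T_2(C)$ for every $a\in\mathbb R$. Since $W_p\le W_2$, conditions (a) and (b) hold. Coupling by translation gives (c).

Choose $t$ with $|t|_2=1$ and $|Lt|_p=K$. For each $k\le n$ and $i\in I_k$, add $t_k/\sqrt{m_k}$ to $\xi_i$. Let $\mathcal Q$ be the resulting law of $X$. The linear map $(\xi_i)_{i<M}\mapsto(X_j)_{j\le N}$ is injective, so the formula for the entropy of a Gaussian shift gives
$$2C\,H(\mathcal Q|\mathcal P)=|t|_2^2=1 .$$

The measure $\mathcal Q$ is the translate of $\mathcal P$ by a vector with a constant value $v_k$ on generation $k$, where
$$v_0=t_0,\qquad 2^{1/p}v_k=q\,v_{k-1}+t_k/\sqrt{m_k}\quad(k\ge1).$$
Multiplying by $m_k^{1/p}=2^{(k-1)/p}$ shows that the numbers $2^{k/p}v_k$ satisfy (5) with equality. The translation vector therefore has $\ell^p$ norm $|Lt|_p=K$. By Jensen's inequality, $W_p$ is at least the $\ell^p$ distance between the means. Hence
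$$W_p(\mathcal P,\mathcal Q)\ge K=\sqrt{2CK^2H(\mathcal Q|\mathcal P)}.\qquad∎$$

**Corollary 3.** *Fix $p$ and $q$, and let $\theta=2^{1/p-1/2}$. As $n\to\infty$,*
$$
K^2\asymp\begin{cases}
N^{2/p-1}, & q<\theta,\\
N^{2/p-1}\log N, & q=\theta,\ p<2,\\
(\log N)^2, & q=1,\ p=2,\\
N^{2\log_2q}, & q>\theta.
\end{cases}
$$

*Proof.* Theorem 1 and the sharpness in Theorem 2 give $K\le S$. Also, $K$ is at least every entry of $L$, so $K\ge\max(q^n,\theta^{n-1})$. If $q\ne\theta$, then $S\asymp\max(q,\theta)^n$. This gives the first and last cases.

Suppose that $q=\theta$. Row $k$ of $L$ has $k+1$ nonzero entries, all in $[\theta^{k-1},\theta^k]$. If $p<2$, then $\theta>1$ and
$$\sqrt{n+1}\,\theta^{n-1}\le K\le\sum_{k=0}^n\sqrt{k+1}\,\theta^k=O(\sqrt n\,\theta^n).$$
If $p=2$, then $K\le S=n+1$, and a constant vector $t$ gives $K^2\ge(n+1)^2/3$. ∎

So the best constant grows at most polynomially in $N$ for every $q$, whereas the constant of Theorem A is exponential in $N$ when $q>1$. The order $N^{2/p-1}$ of the independent case persists exactly when $q<2^{1/p-1/2}$. For $p=1$, the threshold $\sqrt2$ already appears for empirical means in [2, Section 3.2] and, in a different normalization, for broadcast models in [7].

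## Appendix. Other metric spaces

**Completeness is unnecessary.** Let $E$ be separable. The proof of (1) uses no topology. Compute $w_i$ in the completion of $E$ or $E^2$. Passing to the completion cannot increase a Wasserstein distance, so (3) still holds.

Fix $\varepsilon>0$ and partition the completion into countably many Borel sets $A_a$ of diameter at most $\varepsilon$. Let $\bar\pi$ be a measurably chosen optimal coupling, in the completion, of $\mu=\mathcal P_i^X$ and $\rho=\mathcal Q_i^Y$. In the construction of $X$ and $Y$, use
$$\pi=\sum_{a,b}\bar\pi(A_a\times A_b)\;\mu(\cdot\,|A_a)\otimes\rho(\cdot\,|A_b),$$
omitting terms of weight zero. This is a coupling of $\mu$ and $\rho$ on the original space, and it is measurable in the earlier families.

The measures $\pi$ and $\bar\pi$ give the same mass to each cell $A_a\times A_b$, and the distance varies by at most $2\varepsilon$ on a cell. Thus (2) becomes
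$$\mathbb E\,(\delta_{2i}^p+\delta_{2i+1}^p)\le\mathbb E\,(w_i+2\varepsilon)^p .$$
This adds $2\varepsilon m^{1/p}$ to the bound in (4) and $2\varepsilon m_k^{1/p}$ to the bound in (5). Letting $\varepsilon\to0$ in the final estimates for $W_p(\mathcal P,\mathcal Q)$ proves both theorems.

**Nonseparable spaces.** Here $d$ need not be measurable for the product $\sigma$-field, and we adopt the usual convention that measures are carried by separable sets. Choose a countable set $D_0$ whose closure carries $\nu$. Given $D_k$, choose a countable $D_{k+1}\supset D_k$ such that $\overline{D_{k+1}}\times\overline{D_{k+1}}$ carries $P(x,\cdot)$ for all $x\in D_k$. Let $F$ be the closure of $\bigcup_kD_k$.

By (c), the set $\{x:P(x,F^2)=1\}$ is closed, so it contains $F$. The chain therefore lives on the separable space $F$, every $\mathcal Q\ll\mathcal P$ lives on $F^N$, and the previous case applies.
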